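\documentclass[a4paper,10pt,oneside,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fm}{\mathfrak{m}}
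\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\modmod}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dep}{depth}

\title{Derived blow-ups and quasi-complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\parskip 0.2cm

\section{Introduction}

\ssec{}

Let $i : Z \hook X$ be a closed immersion of schemes, with ideal $\sI$.
When $i$ is regular, Khan and Rydh proved that the classical blow-up of $X$ in $Z$ represents the functor which assigns to a derived $X$-scheme $S$ the space of \emph{virtual Cartier divisors on $S$ lying over $(X,Z)$} \cite[Thm.~4.1.5]{KR}.

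In this note we extend their theorem to the largest class of centres for which it is true.
Assume that $X$ is locally noetherian or, more generally, that $i$ is pseudo-coherent.
We show that the classical blow-up represents this functor \emph{if and only if} the following two conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $i$ is a \emph{quasi-complete intersection}, that is, $\sL_{Z/X}$ has Tor-amplitude $\le 2$;
\item for every $z \in Z$, the ideal $\sI_z$ can be generated by at most $\dep \sO_{X,z}$ elements.
\end{enumerate}
Allowing one more generator in (b) gives exactly the centres for which the functor is represented by some classical scheme.
In contrast, the derived blow-up is quasi-smooth over $X$ only when $i$ is regular, and for noetherian $X$ even finite Tor-dimension forces regularity.
These statements hold in all characteristics.
For noetherian $X$ with positive residue characteristics along $Z$, we also show that (a) alone is equivalent to boundedness of the derived blow-up.

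\ssec{}

The derived blow-up in an arbitrary centre was constructed by Hekking \cite{Hekking}, and Hekking--Khan--Rydh showed that it always classifies virtual Cartier divisors \cite{HKR}.
Their work extends the formal parts of \cite[Thm.~4.1.5]{KR} to all centres.
It leaves two parts which fail in general: quasi-smoothness over $X$, and agreement with the classical blow-up.
These are the two parts whose exact range we determine.

The closest earlier results assume that the conormal complex has two terms.
Jiang gives criteria for the projectivization and the symmetric powers of a two-term complex to be classical \cite{Jiang}; compare \cite{AvSym}.
For quasi-smooth $X$ and $Z$ in characteristic zero, Zhao compares the derived Rees algebra with the cohomology of the sheaves $\sO(q)$ on the blow-up \cite{Zhao}.
Condition (b) is the depth form of the condition $G_\infty$ of Artin--Nagata, familiar from the theory of ideals of linear type \cite{AN,HSV}.
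Our proof that (a) and (b) are sufficient is in the spirit of these works.

The main new point is necessity, where nothing is known in advance about the cotangent complex.
We show that $\sI$ splits off the direct image of $\sO(1)$, and we locate the lowest homotopy group of the complement.
If $\sL_{Z/X}$ has a minimal generator in degree $3$, that complement cannot vanish.

\ssec{}

Sect.~\ref{sec:qci} collects what we need about conormal complexes, Rees algebras and depth; it is essentially known.
In Sect.~\ref{sec:blow} we state and prove the main result, Theorem~\ref{thm:main}.
The universal property is Corollary~\ref{cor:universal}.
Sect.~\ref{sec:bounded} treats boundedness and finite Tor-dimension (Theorem~\ref{thm:bounded}).
One question is left unanswered, namely boundedness over a singular base of characteristic zero (Remark~\ref{rem:char0}).


\section{Quasi-complete intersections}
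\label{sec:qci}

\ssec{The conormal complex}

\sssec{}\label{conv}
By a derived ring we mean a simplicial commutative ring.
As in \cite{KR}, $A\modmod(f_1,\ldots,f_n)$ is the derived quotient, whose underlying module is the Koszul complex.
Tensor products, fibred products and the functors $\Sym^q$, $\Lambda^q$, $\Gamma^q$ are always derived.
A complex is \emph{$c$-connective} if $\pi_j = 0$ for $j<c$, and \emph{$t$-truncated} if $\pi_j=0$ for $j>t$.
A connective complex is \emph{bounded} if it is $t$-truncated for some $t$.
A derived scheme is $t$-truncated, resp.\ bounded, if its structure sheaf is locally so.

We use two standard facts about connective modules \cite[\S25.2]{SAG}.
First, there are d\'ecalage isomorphisms
\[
  \Sym^q(M[1]) \simeq \Lambda^q(M)[q], \qquad \Sym^q(M[2]) \simeq \Gamma^q(M)[2q].
\]
Second, an exact triangle $M' \to M \to M''$ induces a finite filtration of $\Sym^q M$ with graded pieces $\Sym^a M' \otimes \Sym^{q-a} M''$.

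\sssec{}
A closed immersion $i : Z \hook X$ of classical schemes is \emph{pseudo-coherent} if $i_*\sO_Z$ is a pseudo-coherent $\sO_X$-module.
This is automatic if $X$ is locally noetherian or if $i$ is regular.
Locally, $\sO_Z$ is then obtained from $\sO_X$ by attaching finitely many cells in each dimension.
Hence the \emph{conormal complex} $\sN_{Z/X} = \sL_{Z/X}[-1]$ is pseudo-coherent.
It is connective, with $\pi_0 = \sI/\sI^2$.

A pseudo-coherent closed immersion is a \emph{quasi-complete intersection} if $\sN_{Z/X}$ has Tor-amplitude in $[0,1]$.
Over noetherian rings this is the notion studied in \cite{AHS}.
By \cite{BMR}, it means that the Koszul homology of $\sI$ is locally the exterior algebra on a free $\sO_Z$-module placed in degree one.

\sssec{The local situation}\label{local}
When working at a point $z \in Z$ we use the following notation.
We write $(A,\fm,k)$ for the local ring $\sO_{X,z}$, and put $I = \sI_z$, $B = A/I$ and $N = \mathrm{L}_{B/A}[-1]$.
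We set
\[
  V_j = \pi_j(N \otimes_B k), \qquad b_j = \dim_k V_j, \qquad W = \bigoplus_{j\ge 1} V_j[j].
\]
Then $N$ is represented by a minimal complex $\cdots \to B^{b_2} \to B^{b_1} \to B^{b_0}$, whose differentials have entries in $\fm$.
Thus $i$ is a quasi-complete intersection if and only if $b_j=0$ for all $j\ge2$, at every point.

The number $n = b_0$ is the minimal number of generators $\mu(I)$.
We fix generators $f_1,\ldots,f_n$ of $I$ and put $K = A\modmod(f_1,\ldots,f_n)$.
Note that $\pi_0K = B$.

\ssec{Rees algebras}

\sssec{}
Let $A \to B$ be a surjection of derived rings, that is, a map which is surjective on $\pi_0$.
Its \emph{extended Rees algebra} is a $\bZ$-graded derived $A[s]$-algebra
\[
  R_{B/A} = \bigoplus_{q\in\bZ} F^q_{B/A},
\]
where $s$ has weight $-1$.
It is characterized by
$\Maps_{A[s]}(R_{B/A},Q) \simeq \Maps_A(B,(Q\modmod s)_0)$
for graded derived $A[s]$-algebras $Q$.
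The modules $F^q_{B/A}$, with the transition maps $s$, form the derived adic filtration.
We recall the following from \cite{Hekking,HKR}; see also \cite{GH}.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1}
The functor $(A\to B) \mapsto R_{B/A}$ from surjections to graded derived $\bZ[s]$-algebras preserves colimits.
In particular it commutes with base change.
If $M$ is a connective $B$-module and $A = \Sym_B M$, then $R_{B/A}$ is the free $B[s]$-algebra on $M$ in weight one, so that $F^q_{B/A} = \bigoplus_{l\ge q}\Sym^l_B M$ for $q\ge0$.

\item\label{R2}
We have $F^q_{B/A} = A$ for $q\le0$ and $F^1_{B/A} = \Fib(A\to B)$.
Moreover $R_{B/A}\modmod s \simeq \Sym_B(\mathrm{L}_{B/A}[-1])$.

\item\label{R3}
The ring $\pi_0R_{B/A}$ is generated over $\pi_0A[s]$ by its elements of weight one.
\end{enumerate}

The next lemma is a form of Quillen's convergence theorem \cite{Quillen}.

\begin{lem}\label{lem:conv}
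Let $A \to B$ be a surjection of derived rings with $1$-connective fibre, and let $q\ge0$.
Then $F^q_{B/A}$ is $q$-connective.
Moreover, if $\Sym^l_B(\mathrm{L}_{B/A}[-1])$ is $c$-connective (resp.\ zero) for all $l\ge q$, then so is $F^q_{B/A}$.
\end{lem}

\begin{proof}
If $A = \Sym_B M$ with $M$ a $1$-connective $B$-module, the first claim follows from \ref{R1} and d\'ecalage.
Every surjection with $1$-connective fibre is a geometric realization of surjections of this form.
Indeed, the functor sending it to the pair of spaces underlying $A$ and $\Fib(A\to B)[-1]$ is conservative and preserves sifted colimits.
Its left adjoint takes values in surjections of the above form, so we can use the bar resolution.
The first claim now follows from \ref{R1}.

For the second, take $r \ge \max(c,q)$.
By \ref{R2}, $F^q_{B/A}$ is an iterated extension of $F^r_{B/A}$ and the symmetric powers with $q\le l<r$.
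\end{proof}

\begin{rem}\label{rem:regular}
A pseudo-coherent closed immersion with $b_j=0$ for all $j\ge1$, at every point, is regular.
Indeed, its conormal complex is locally free.
Locally we can choose generators of $\sI$ which map to a basis of it.
If $K$ is the derived quotient by these generators and $B=\pi_0K$, then $\mathrm{L}_{B/K}=0$.
So $F^1_{B/K}=0$ by Lemma~\ref{lem:conv}, that is, $K \simeq B$.
\end{rem}

\begin{lem}\label{lem:J}
In the situation of \ref{local}, put $J^q = F^q_{B/K}$ and $c(q) = \max(q, 2q-b_1)$ for $q \ge 0$.
\begin{enumerate}
\item $J^q$ is $c(q)$-connective.
\item If $b_j=0$ for all $j\ge2$, then $\Cofib(J^{q+1}\to J^q) \simeq \Lambda^q(B^{b_1})[q]$, and $J^q=0$ for $q>b_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibre of $K \to B$ is $1$-connective.
The complex $N' = \mathrm{L}_{B/K}[-1] = \Cofib(B^n \to N)$ is the part of the minimal complex in degrees $\ge1$.
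So there is an exact triangle $B^{b_1}[1] \to N' \to M[2]$ with $M$ connective.
By \ref{conv}, $\Sym^qN'$ has a finite filtration with pieces
\[
  \Lambda^a(B^{b_1}) \otimes_B \Gamma^{q-a}(M)\,[2q-a], \qquad 0\le a\le \min(q,b_1).
\]
These are $c(q)$-connective, and in case (ii) we have $M=0$.
Both claims follow from \ref{R2} and Lemma~\ref{lem:conv}.
\end{proof}

\ssec{Depth}

\sssec{}
Let $(A,\fm)$ be a local ring and $C$ a bounded complex of $A$-modules.
For a finite sequence $\ba$ in $\fm$ we put
\[
  \dep_\ba C = \inf\{\, j : \Ext^j_A(A\modmod(\ba), C) \ne 0 \,\},
  \qquad
  \dep C = \sup\nolimits_\ba \dep_\ba C.
\]
Enlarging $\ba$ does not decrease $\dep_\ba C$.
If $A$ is noetherian, then $\dep A$ is the usual depth; in general it may be infinite.
We have the following properties.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1}
If $C$ is $t$-truncated, then $\dep C \ge -t$.
Equality holds if some nonzero element of $\pi_tC$ is killed by a power of each element of $\fm$.
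This is because $\Ext^{-t}_A(A\modmod(\ba),C) = \Hom_A(A/(\ba),\pi_tC)$.

\item\label{D2}
If $C$ is a complex over an $A$-algebra $S$ and $g \in \fm S$, then $\dep (C\modmod g) = \dep C-1$.
This is because $g$ acts null-homotopically on $\mathbf{R}\!\Hom_A(A\modmod(\ba),C)$ as soon as $g\in(\ba)S$.

\item\label{D3}
If $S$ is faithfully flat over a quotient $B$ of $A$, then $B$ and $S$ have the same depth as $A$-modules.
\end{enumerate}

For noetherian rings the following formula is contained in \cite{AHS}.

\begin{lem}\label{lem:depth}
In the situation of \ref{local}, suppose that $b_j=0$ for all $j\ge2$.
Then
\[
  \dep A - n = \dep B - b_1.
\]
\end{lem}

\begin{proof}
The left-hand side is $\dep K$ by \ref{D2}.
By Lemma~\ref{lem:J}(ii) there is a map $B[b_1] \to K$ whose cofibre is an iterated extension of modules $B[q]$ with $q<b_1$.
For any $\ba$, this cofibre has $\dep_\ba$ strictly greater than $\dep_\ba B-b_1$.
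The long exact sequence gives $\dep_\ba K = \dep_\ba B - b_1$.
\end{proof}


\section{Blow-ups}
\label{sec:blow}

\ssec{Statement of the main theorem}

\sssec{}
Let $i : Z \hook X$ be a closed immersion and $S$ a derived $X$-scheme.
A \emph{virtual Cartier divisor} on $S$ is a closed immersion $D \hook S$ which is locally the derived zero-locus of one function.
Following \cite{KR}, a virtual Cartier divisor \emph{lying over $(X,Z)$} is such a $D$ together with an $X$-morphism $g : D \to Z$, subject to two conditions: $D_\cl \to (S\times_XZ)_\cl$ is invertible, and $g^*\sN_{Z/X}\to\sN_{D/S}$ is surjective on $\pi_0$.

Let $\sF^q$ denote the graded pieces of the extended Rees algebra of $i$.
By \cite{HKR}, virtual Cartier divisors lying over $(X,Z)$ are classified by the derived blow-up
\[
  \pi_{Z/X} : \Bl_ZX = \Proj\Bigl(\bigoplus\nolimits_{q\ge0}\sF^q\Bigr) \to X.
\]
The universal divisor is the zero-locus of $s : \sO(1)\to\sO$, namely
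\[
  E = \bP_Z(\sN_{Z/X}) = \Proj\bigl(\Sym \sN_{Z/X}\bigr).
\]
Its complement maps isomorphically onto $X\smallsetminus Z$.
We write $\Bl^\cl_ZX$ for the classical blow-up.

\begin{thm}\label{thm:main}
Let $i : Z\hook X$ be a pseudo-coherent closed immersion of classical schemes, with ideal $\sI$, and put
\[
  \delta = \sup_{z\in Z}\ \bigl(\mu(\sI_z)-\dep\sO_{X,z}\bigr).
\]
\begin{enumerate}
\item\label{main/equal}
The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Bl_ZX$ is isomorphic to $\Bl^\cl_ZX$ over $X$;
\item the map $s^q : \sF^q \to \sO_X$ identifies $\sF^q$ with $\sI^q$ for every $q\ge0$;
\item $i$ is a quasi-complete intersection and $\delta\le0$.
\end{enumerate}

\item\label{main/classical}
The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Bl_ZX$ is a classical scheme;
\item $\sF^q$ is discrete for every $q$;
\item $i$ is a quasi-complete intersection and $\delta\le1$.
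\end{enumerate}

\item\label{main/truncated}
If $\Bl_ZX$ is $1$-truncated, then $i$ is a quasi-complete intersection.

\item\label{main/amplitude}
If $i$ is a quasi-complete intersection, then $\Bl_ZX$ is bounded.
For $t\ge0$, it is then $t$-truncated if and only if $\delta\le t+1$.

\item\label{main/qs}
The morphism $\pi_{Z/X}$ is quasi-smooth if and only if $i$ is regular.
\end{enumerate}
\end{thm}

The proof is given in Subsect.~\ref{ssec:proof}.
A regular immersion has $\delta\le0$ by Lemma~\ref{lem:depth}, so \ref{main/equal} contains \cite[Thm.~4.1.5(vi)]{KR}.
In terms of functors of points it reads as follows.

\begin{cor}\label{cor:universal}
Let $i : Z \hook X$ be a pseudo-coherent closed immersion of classical schemes.
The functor of virtual Cartier divisors lying over $(X,Z)$, on derived $X$-schemes, is represented by $\Bl^\cl_ZX$ if and only if $i$ is a quasi-complete intersection with $\mu(\sI_z)\le\dep\sO_{X,z}$ for all $z\in Z$.
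\end{cor}

In particular, the description of the $S$-points of $\Bl^\cl_ZX$ for classical $S$ in \cite[Cor.~4.1.8]{KR} holds for all these centres.
The converse is a statement about derived test schemes, since classical ones only see $(\Bl_ZX)_\cl$.

\begin{exam}
If $X$ and $Z$ are local complete intersections over a field, then $i$ is a quasi-complete intersection by the transitivity triangle.
The criterion becomes $\mu(\sI_z)\le\dim\sO_{X,z}$.
It is satisfied by the plane $x=u=0$ in the threefold $xy=uv$, which is not regularly immersed.
Thus the corresponding small resolution is a moduli space of virtual Cartier divisors.
\end{exam}

\begin{exam}
Let $Z=\{z\}$ be a closed point of a locally noetherian scheme.
Then $i$ is a quasi-complete intersection if and only if $\sO_{X,z}$ is a complete intersection (see \cite{AHS}), and in that case $\delta$ is its embedding codimension.
So $\Bl_ZX$ is the classical blow-up exactly when $\sO_{X,z}$ is regular.
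It is a classical scheme exactly when $\sO_{X,z}$ is regular or a hypersurface singularity.
\end{exam}

\begin{exam}
The union of the three coordinate axes in $\bA^3$ over a field has $\delta=0$.
Nevertheless its derived blow-up is unbounded, by Corollary~\ref{cor:regular} below.
\end{exam}

\begin{rem}
Pseudo-coherence cannot be weakened to finite presentation.
Let $B_0 = \bQ[t,u_1,u_2,\ldots]/(u_1^2,u_2^2,\ldots)$ and let $M_0$ be the colimit of $B_0 \xrightarrow{u_1} B_0 \xrightarrow{u_2}\cdots$.
This is a flat module with $M_0\otimes_{B_0} M_0=0$.
Put $M = M_0/tM_0 \neq 0$ and let $B = B_0\oplus M$ be the trivial square-zero extension.
Then $M\otimes_{B_0}M=0$, hence $M\otimes_BM=0$ by the bar construction, hence $\Lambda^q_BM=0$ for $q\ge2$.
So $N=B/M$ satisfies $\Sym^q_BN\simeq N$ for $q\ge1$, and $A=\Sym_BN = B[x]/(xM)$ is discrete.

By \ref{R1}, the derived and classical blow-ups of the principal ideal $(x)\subset A$ agree.
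But the conormal complex $N$ does not have Tor-amplitude $\le1$.
Otherwise $M$ would be flat over $B$, hence over $B_0$, although it is killed by $t$.
\end{rem}


\ssec{The local case}
\label{ssec:local}

Throughout this subsection we are in the situation of \ref{local}, with $X=\Spec A$, $Z=\Spec B$ and $n\ge1$.
We write $Y=\Bl_ZX$, $R=R_{B/A}$, and
\[
  T^q = \Fib\bigl(F^q_{B/A} \to \RG(Y,\sO(q))\bigr).
\]
The notation $J^q$ and $c(q)$ is that of Lemma~\ref{lem:J}.
Note that $c$ is strictly increasing.

\begin{lem}\label{lem:key}\leavevmode
\begin{enumerate}
\item
For $q\ge1$, the complex $T^q$ is $(c(q+n)-n)$-connective.
It vanishes if $J^l=0$ for all $l\ge q+n$.
\item
We have $\RG(Y,\sO(1)) \simeq I\oplus T^1[1]$, and $T^1[1]$ is $2$-connective.
\item
If $b_1>n$ or $b_2>0$, then $T^1\ne0$.
\end{enumerate}
\end{lem}

\sssec{Proof of Lemma~\ref{lem:key}(i)}
Let $y_1,\ldots,y_n\in F^1_{B/A}=I$ be the elements $f_1,\ldots,f_n$, regarded in weight one.
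The surjection $K\to B$ is the pushout of the diagram of surjections
\[
  (\bZ\to\bZ) \longleftarrow (\bZ[x_1,\ldots,x_n]\to\bZ) \longrightarrow (A\to B),
\]
where $x_j$ maps to $0$ in $\bZ$ and to $f_j$ in $A$.
By \ref{R1},
\begin{equation}\label{eq:Rmody}
  R_{B/K} \simeq \bZ[s]\otimes_{\bZ[s,y]}R = R\modmod(y_1,\ldots,y_n).
\end{equation}

By \ref{R3}, $Y$ is covered by the charts $\Spec (R[y_j^{-1}]_0)$.
The \v{C}ech complex of this cover gives
\begin{equation}\label{eq:T}
  \bigoplus\nolimits_q T^q \simeq R\otimes_{\bZ[y]}H[-n],
\end{equation}
where $H=H^n_{(y)}(\bZ[y])$ has as basis the monomials $y_1^{-a_1}\cdots y_n^{-a_n}$ with all $a_j\ge1$.
Filter $H$ by the submodules spanned by the monomials with $\sum a_j\le l$, for $l\ge n$.
The $l$th graded piece is a free abelian group in weight $-l$, on which the $y_j$ act by zero.
By \eqref{eq:Rmody}, $T^q$ therefore has an exhaustive increasing filtration whose pieces are direct sums of copies of $J^{q+l}[-n]$, with $l\ge n$.
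We conclude by Lemma~\ref{lem:J}(i).

\sssec{Proof of Lemma~\ref{lem:key}(ii)}
Since $c(n+1)\ge n+1$, the complex $T^1$ is $1$-connective.
In the exact triangle
\[
  I \to \RG(Y,\sO(1)) \to T^1[1]
\]
the middle term is thus connective, and the first map is bijective on $\pi_0$.
As $I$ is discrete, truncation to $\pi_0$ gives a retraction of that map.

\sssec{Proof of Lemma~\ref{lem:key}(iii)}
Put $h=c(n+1)-n$ and $G=\Cofib(s : T^2\to T^1)$.
By (i), $T^1$ is $h$-connective and $T^2$ is $(h+1)$-connective.
Hence $G$ is $h$-connective and $\pi_hG\simeq\pi_hT^1$.
By \eqref{eq:T} and \ref{R2}, $G$ is the weight one part of $\Sym_B(N)\otimes_{\bZ[y]}H[-n]$.
In particular it is a $B$-module, and it is enough to show that $\pi_h(G\otimes_Bk)\ne0$.

The $y_j$ map to a basis of $V_0$, so $\Sym_k(N\otimes_Bk)\simeq k[y]\otimes_k\Sym_kW$ as graded $k[y]$-algebras.
Thus $G\otimes_Bk$ is the weight one part of $H\otimes_\bZ\Sym_k(W)[-n]$.
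The monomial $(y_1\cdots y_n)^{-1}$ contributes the direct summand $\Sym^{n+1}_k(W)[-n]$.
With $a=\min(b_1,n+1)$, this has in turn the direct summand
\[
  \Lambda^aV_1\otimes_k\Gamma^{n+1-a}V_2\,[2(n+1)-a-n].
\]
This summand lies in degree $h$, and it is nonzero if $b_1>n$ or $b_2>0$.

\begin{prop}\label{prop:truncated}
If $Y$ is $1$-truncated, then $b_j=0$ for all $j\ge2$, and $F^q_{B/A}\simeq\RG(Y,\sO(q))$ for all $q\ge1$.
\end{prop}

\begin{proof}
The complex $\RG(Y,\sO(1))$ is $1$-truncated, so $T^1=0$ by Lemma~\ref{lem:key}(ii).
By Lemma~\ref{lem:key}(iii), $b_1\le n$ and $b_2=0$.
The minimal complex therefore splits as $N=N_1\oplus N_3$, with $N_1$ in degrees $\le1$ and $N_3$ in degrees $\ge3$.

The chart $y_1\ne0$ of $E$ has ring of functions
\[
  \Sym_B(N)\modmod(y_1-1)\simeq C\otimes_B\Sym_B N_3, \qquad C=\Sym_B(N_1)\modmod(y_1-1).
\]
It is $2$-truncated, because $E$ is a virtual Cartier divisor on $Y$.
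Its direct summand $C\otimes_BN_3$ is $3$-connective, hence zero.
The point $(1:0:\cdots:0)$ of the closed fibre gives a $B$-algebra map $C\to k$.
So $N_3\otimes_Bk=0$, that is, $b_j=0$ for $j\ge3$.

Since $b_1\le n$, Lemma~\ref{lem:J}(ii) now gives $J^l=0$ for $l>n$.
Hence $T^q=0$ for $q\ge1$, by Lemma~\ref{lem:key}(i).
\end{proof}

\begin{prop}\label{prop:perfect}
If $Y\to X$ has finite Tor-dimension, then $B$ is a perfect $A$-module.
If in addition $n=1$, then $f_1$ is a non-zero-divisor.
\end{prop}

\begin{proof}
The \v{C}ech complex shows that $\RG(Y,\sO(1))$ has finite Tor-amplitude over $A$.
So does its direct summand $I$.
Being pseudo-coherent, $I$ is perfect, and so is $B$.

If a module $M$ over any commutative ring has a finite resolution by finite free modules, then $\Ann M=0$ or $\Ann(\Ann M)=0$ \cite{Vasconcelos}.
Applied to $M=B$, whose annihilator is $I\neq0$, this gives $\Ann I=0$.
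\end{proof}

\sssec{}\label{connecting}
Let $P=\bP^{n-1}_k$ be the classical closed fibre of $E\to Z$.
We restrict to $P$ the exact triangle
\begin{equation}\label{eq:triangle}
  \sL_{Z/X}|_E\to\sL_{E/X}\to\sL_{E/Z}.
\end{equation}
We have $\pi_j(\sL_{Z/X}|_P)=V_{j-1}\otimes\sO_P$.
By the Euler triangle \cite[Thm.~4.27]{Jiang}, $\sL_{E/Z}$ is the fibre of the tautological surjection $N\otimes_B\sO_E(-1)\to\sO_E$.
So $\pi_j(\sL_{E/Z}|_P)$ is $\Omega^1_{P/k}$ for $j=0$, and $V_j\otimes\sO_P(-1)$ for $j\ge1$.
The connecting maps thus take the form
\[
  \partial_j : V_j\otimes\sO_P(-1)\to V_{j-2}\otimes\sO_P, \qquad j\ge2.
\]
The homotopy sheaves of $\sL_{Z/X}|_P$ and $\sL_{E/Z}|_P$ are locally free.
Hence the fibre of $\partial_j$ at a geometric point $\alpha$ of $P$ is the connecting map of the restriction of \eqref{eq:triangle} to $\alpha$.

\begin{lem}\label{lem:det}
Suppose that $n\ge2$ and that $\partial_j$ is injective at every geometric point of $P$.
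Then $b_j<b_{j-2}$ or $b_j=0$.
\end{lem}

\begin{proof}
Clearly $b_j\le b_{j-2}$.
If the two were equal and nonzero, then $\det\partial_j$ would be a form of positive degree with no zero on $\bP^{n-1}$.
\end{proof}


\ssec{Proof of Theorem~\ref{thm:main}}
\label{ssec:proof}

The formation of $\sF^q$, $\Bl_ZX$ and $E$ commutes with localization on $X$.
At a point $z\in Z$ with $\sI_z=0$, the conormal complex and the $\sF^q$ with $q\ge1$ vanish, the blow-up of $\Spec\sO_{X,z}$ is empty, and $\mu(\sI_z)-\dep\sO_{X,z}\le0$.
At all other points of $Z$, Subsect.~\ref{ssec:local} applies.

\sssec{Proof of \ref{main/truncated}}
This is the first assertion of Proposition~\ref{prop:truncated}.

\sssec{Proof of \ref{main/amplitude}}
Locally on $Z$ we can write $\sN_{Z/X}$ as the cofibre of a map $\sO_Z^m\to\sO_Z^r$.
Then $E$ is the derived zero-locus of $m$ linear forms on $\bP^{r-1}_Z$, so it is $m$-truncated.
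Both assertions therefore follow from the next two claims.

\emph{Claim 1. For $t\ge0$, $\Bl_ZX$ is $t$-truncated if and only if $E$ is $(t+1)$-truncated.}

Let $\Spec C$ be an affine open of $\Bl_ZX$ on which $E=\Spec(C\modmod g)$.
If $C$ is $t$-truncated, then $C\modmod g$ is $(t+1)$-truncated.
For the converse, note that $C[g^{-1}]$ is discrete, since its spectrum is open in $X\smallsetminus Z$.
So for $j\ge1$, every element of $\pi_jC$ is killed by a power of $g$.
On the other hand, $\pi_{j+1}(C\modmod g)$ surjects onto the kernel of $g$ on $\pi_jC$.
Thus $\pi_{j+1}(C\modmod g)=0$ implies $\pi_jC=0$.

\emph{Claim 2. For $t\ge0$, $E$ is $t$-truncated if and only if $\delta\le t$.}

Let $e\in E$ be a point, and use the notation of \ref{local} at its image $z$.
The minimal complex gives $\sO_{E,e}=S\modmod(\ell_1,\ldots,\ell_{b_1})$.
Here $S$ is a local ring of $\bP^{n-1}_B$ which is faithfully flat over $B$, and $\ell_j\in\fm S$.
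Regarding $\sO_{E,e}$ as a complex of $A$-modules, we get from \ref{D2}, \ref{D3} and Lemma~\ref{lem:depth} that
\begin{equation}\label{eq:depthE}
  \dep\sO_{E,e}=\dep B-b_1=\dep\sO_{X,z}-\mu(\sI_z).
\end{equation}
Every $z\in Z$ with $\sI_z\ne0$ is the image of some $e$.
So if $E$ is $t$-truncated, then $\delta\le t$ by \ref{D1}.

Suppose that $E$ is not $t$-truncated.
Choose an affine open $\Spec C\subset E$ whose top nonzero homotopy group lies in a degree $\tau>t$.
Choose $0\ne u\in\pi_\tau C$, and let $e$ be a prime which is minimal over the annihilator of $u$.
Then $u$ is nonzero in $\pi_\tau\sO_{E,e}$, where it is killed by a power of each element of the maximal ideal.
By \ref{D1} we have $\dep\sO_{E,e}=-\tau$, and \eqref{eq:depthE} gives $\delta\ge\tau>t$.

\sssec{Proof of \ref{main/classical}}
Conditions (a) and (c) are equivalent by \ref{main/truncated} and \ref{main/amplitude}, and (b) implies (a) by construction.
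Suppose that (a) holds.
By Proposition~\ref{prop:truncated},
\begin{equation}\label{eq:push}
  \sF^q\simeq\mathbf{R}(\pi_{Z/X})_*\sO(q), \qquad q\ge1.
\end{equation}
The left-hand side is connective and the right-hand side is $0$-truncated.
This gives (b).

\sssec{Proof of \ref{main/equal}}
Suppose that (a) holds.
Then $i$ is a quasi-complete intersection by \ref{main/truncated}.
The scheme $E_\cl$ is the classical inverse image of $Z$, which is an effective Cartier divisor.
So the local equations of $E$ are non-zero-divisors, and $E$ is classical.
Claim~2 gives $\delta\le0$, whence (c).

Suppose that (c) holds.
By the two claims, $E$ and $\Bl_ZX$ are classical.
Hence $s : \sO(q+1)\to\sO(q)$ is injective.
By \eqref{eq:push}, the $\sF^q$ with $q\ge1$ form a decreasing sequence of discrete subsheaves of $\sF^1=\sI$.
They are the powers of $\sI$ by \ref{R3}, whence (b).

Finally, (b) says that the derived Rees algebra is the classical one, so it implies (a).

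\sssec{Proof of \ref{main/qs}}
If $i$ is regular, then $\pi_{Z/X}$ is quasi-smooth by \cite[Thm.~4.1.5(v)]{KR}.
Suppose conversely that $\pi_{Z/X}$ is quasi-smooth.
By Remark~\ref{rem:regular}, we must show at each point that $b_j=0$ for $j\ge1$.
For $n=1$ this follows from Proposition~\ref{prop:perfect}.

Let $n\ge2$.
The composite $E\to\Bl_ZX\to X$ is quasi-smooth, so $\pi_j(\sL_{E/X}|_P)=0$ for $j\ge2$.
By \eqref{eq:triangle}, $\partial_j$ is invertible for every $j\ge3$.
Lemma~\ref{lem:det} gives $b_{j-2}=b_j=0$ for all $j\ge3$.


\section{Bounded blow-ups}
\label{sec:bounded}

\ssec{Statement}

Over a noetherian base, the hypotheses in parts \ref{main/truncated} and \ref{main/qs} of Theorem~\ref{thm:main} can be weakened further.

\begin{thm}\label{thm:bounded}
Let $i : Z\hook X$ be a closed immersion of locally noetherian classical schemes.
\begin{enumerate}
\item\label{bounded/tor}
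The morphism $\pi_{Z/X}$ has finite Tor-dimension over every local ring of $X$ if and only if $i$ is regular.
\item\label{bounded/p}
Suppose that all residue fields of $Z$ have positive characteristic.
Then $\Bl_ZX$ is bounded if and only if $i$ is a quasi-complete intersection.
\end{enumerate}
\end{thm}

A bounded complex over a regular local ring has finite Tor-amplitude, so we obtain:

\begin{cor}\label{cor:regular}
If $X$ is regular, then $\Bl_ZX$ is bounded if and only if $i$ is a regular immersion.
\end{cor}

\begin{rem}\label{rem:char0}
We do not determine which blow-ups are bounded when $X$ is singular of characteristic zero.
There, the symmetric algebra on finitely many generators of odd degree is bounded.
So $\Bl_ZX$ is bounded whenever $N$ is perfect and $b_j=0$ for all even $j\ge2$.
The analogue of \ref{bounded/p} would thus imply, for such maps, Quillen's conjecture that a cotangent complex of finite Tor-amplitude has Tor-amplitude $\le2$.
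\end{rem}

\sssec{}\label{cited}
We will use two known theorems about a surjection $A\to B$ of noetherian local rings.
Neither was needed for Theorem~\ref{thm:main}.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1}
Suppose that $B$ has finite flat dimension over $A$, and that for some $j\ge1$ the functor $\pi_j(\mathrm{L}_{B/A}\otimes_B-)$ vanishes on discrete $B$-modules.
Then the kernel of $A\to B$ is generated by a regular sequence \cite[Cor.~7.7]{BI}.
The cases we need go back to Avramov \cite{AvQuillen}.
\item\label{Q2}
If the residue field has positive characteristic and $\mathrm{L}_{B/A}$ has finite Tor-amplitude, then it has Tor-amplitude $\le2$ \cite[Main Theorem]{Schurg}.
\end{enumerate}
The second, from a recent preprint of Sch\"urg, enters only in the last step of the proof of \ref{bounded/p}.


\ssec{Two lemmas on bounded derived rings}

The first lemma exploits the fact that an operation of weight $w$ multiplies filtration by $w$.
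The same principle, applied to the same operations but to a different filtration, underlies Sch\"urg's development of Turner's nilpotence method \cite{Schurg}.

\begin{lem}\label{lem:p}
Let $D\to C$ be a map of bounded derived rings which identifies $\pi_0D$ and $\pi_0C$ with a field $k$ of characteristic $p>0$.
If the $k$-algebra $\Phi=k\otimes_DC$ is isomorphic to $\Sym_kW$ for a connective complex $W$, then $W$ is bounded.
\end{lem}

\begin{proof}
Choose $d$ such that $D$ and $C$ are $d$-truncated.
For $G\in\{k,D,C\}$, let $R_G=\tau_{\le d}R_{k/G}$.
This is a graded derived $\bZ[s]$-algebra, functorial in $G$, and $R_k=k[s]$.
Its weight $q$ part is $G$ for $q\le0$, and is $q$-connective for all $q$ by Lemma~\ref{lem:conv}.
The quotient $R_G\modmod s$ is zero in negative weights, equal to $k$ in weight zero, and bounded in each weight.

Consider the graded $k[s]$-algebra $Q=R_k\otimes_{R_D}R_C$.
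It satisfies $Q\modmod(s-1)\simeq\Phi$.
The bar construction over $\bZ$ shows that $Q_q$ is $q$-connective.
Next, compute
\[
  Q\modmod s\simeq k\otimes_{R_D\modmod s}(R_C\modmod s)
\]
by the normalized bar construction over $k$.
In a given weight this has only finitely many nonzero terms, each a finite sum of tensor products of bounded complexes over $k$.
So $Q\modmod s$ is bounded in each weight, and zero in negative weights.
It follows that $Q_0\simeq\Phi$, and that the cofibre of $s^3 : Q_3\to Q_0$ is $t$-truncated for some $t\ge2$.

Suppose that $\pi_jW\ne0$ for some $j>t$.
Choose a split injection $k[j]\to W$.
It induces split injections $\Sym^w_k(k[j])\to\Phi$ for all $w$.
The corresponding class in $\pi_j\Phi$ lifts to $\pi_jQ_3$.
The lift defines a map of graded $k$-algebras $\Sym_k(k[j])\to Q$, with the generator in weight $3$.
Hence $\Sym^w_k(k[j])\to\Phi$ factors through $Q_{3w}$.
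We conclude that $\Sym^w_k(k[j])$ is $3w$-connective for every $w$.

This is false when $w=p^a>j-2$.
Indeed, in that case $j-2+2w<3w$, and
\[
  \pi_{j-2+2w}\Sym^w_k(k[j])\simeq\pi_{j-2}\Gamma^w(U_\bullet),
\]
where $U_\bullet$ is the simplicial vector space corresponding to $k[j-2]$.
The Verschiebung is a levelwise surjection from $\Gamma^w(U_\bullet)$ to the $a$th Frobenius twist of $U_\bullet$.
Both vanish below level $j-2$, so it is surjective on $\pi_{j-2}$.
Thus the displayed group is nonzero.
\end{proof}

The second lemma is a homological version of a case of the mapping theorem of F\'elix and Halperin \cite{FH}.

\begin{lem}\label{lem:0}
Let $k$ be a field of characteristic zero, and $C$ a bounded derived $k$-algebra with $\pi_0C=k$.
Let $S=\Sym_k(k[j])$ with $j\ge2$ even.
Then every $k$-algebra map $C\to S$ induces the zero map
\[
  \pi_j(\mathrm{L}_{C/k}\otimes_Ck)\to\pi_j(\mathrm{L}_{S/k}\otimes_Sk)=k.
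\]
\end{lem}

\begin{proof}
The connected graded-commutative Hopf algebra $\pi_*(k\otimes_Ck)$ is free as a graded-commutative algebra, by the Hopf--Leray theorem.
So $k\otimes_Ck$ is a free derived $k$-algebra.
Its cotangent complex at the augmentation is $\mathrm{L}_{C/k}\otimes_Ck[1]$.
The universal derivation therefore induces a natural surjection
\[
  \pi_{j+1}(k\otimes_Ck)\to\pi_j(\mathrm{L}_{C/k}\otimes_Ck).
\]
For $S$ in place of $C$ this map is bijective.
Hence, if the lemma fails, then $\pi_{j+1}(k\otimes_Ck)\to\pi_{j+1}(k\otimes_Sk)=k$ is surjective.

Write $\pi_*S=k[y]$ and $Q=S\otimes_Ck$.
Tensor the exact triangle $S[j]\xrightarrow{y}S\to k$ over $S$ with the augmentation $Q\to k$.
We get an exact sequence
\[
  \pi_{j+1}(k\otimes_Ck)\to\pi_0Q\xrightarrow{y}\pi_jQ
\]
whose first map is identified with the surjection just obtained.
So $y$ maps to zero in $\pi_jQ$.
It therefore lifts to $\pi_j(S\otimes_C\mathfrak{a})$, where $\mathfrak{a}=\Fib(C\to k)$, and $y^r$ lifts to $\pi_{rj}(S\otimes_C\mathfrak{a}^{\otimes_Cr})$.
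But $\mathfrak{a}^{\otimes_Cr}$ is $r$-connective and $C$ is bounded, so the $C$-module map $\mathfrak{a}^{\otimes_Cr}\to C$ is null for large $r$.
Thus $y^r=0$, which is absurd.
\end{proof}


\ssec{Proof of Theorem~\ref{thm:bounded}}

The ``if'' parts follow from Theorem~\ref{thm:main}\ref{main/amplitude} and \ref{main/qs}.
For the converses we may work in the situation of Subsect.~\ref{ssec:local}, with $A$ noetherian.

\sssec{}\label{slice}
Let $B\to D$ be a map to a bounded derived ring such that $\pi_0D=k'$ is a field extension of $k$.
Suppose that $E_D=E\times_Z\Spec D$ is bounded.
Given $\alpha\in P(k')$, choose a basis $y_1,\ldots,y_n$ of $\pi_0(N\otimes_BD)=V_0\otimes_kk'$ in which $\alpha=(1:0:\cdots:0)$, and put
\[
  C=\Sym_D(N\otimes_BD)\modmod(y_1-1,y_2,\ldots,y_n).
\]
Then $\Spec C$ is cut out by $n-1$ equations in a chart of $E_D$, so $C$ is bounded.
Moreover
\[
  \pi_0C=k', \qquad k'\otimes_DC\simeq\Sym_{k'}(W\otimes_kk').
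\]

\sssec{Proof of \ref{bounded/p}}\label{proofp}
Suppose that $k$ has positive characteristic and that $Y$ is bounded.
Let $D$ be the derived quotient of $B$ by a finite set of generators of $\fm$.
Then $D$ is bounded and $\pi_0D=k$.
The derived scheme $E_D$ is locally cut out in $Y$ by finitely many equations, so it is bounded too.
By \ref{slice} and Lemma~\ref{lem:p}, $W$ is bounded.
That is,
\begin{equation}\label{eq:finite}
  b_j=0\quad\text{for } j\gg0.
\end{equation}
Now \ref{Q2} gives $b_j=0$ for $j\ge2$.

\sssec{Proof of \ref{bounded/tor}}
Suppose that $Y\to X$ has finite Tor-dimension.
By Proposition~\ref{prop:perfect}, $B$ is perfect over $A$, and we may assume that $n\ge2$.
It suffices to find one $j\geq 0$ with $b_j=0$.
Indeed, $\pi_{j+1}(\mathrm{L}_{B/A}\otimes_B-)$ then vanishes on discrete modules, and \ref{Q1} applies.
Since $Y$ is bounded, \eqref{eq:finite} provides such a $j$ when $k$ has positive characteristic.

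Let $k$ have characteristic zero, with algebraic closure $k'$, and put $D=k'\otimes_AB$.
This is bounded because $B$ is perfect.
The derived scheme $E_D=E\times_X\Spec k'$ is bounded because $E\to X$ has finite Tor-dimension.
So \ref{slice} applies at every $\alpha\in P(k')$.

We claim that for even $j\ge2$, the map $\partial_j$ of \ref{connecting} is injective at $\alpha$.
Suppose that $0\ne v\in V_j\otimes_kk'$ lies in its kernel.
By \eqref{eq:triangle}, $v$ lifts to $\pi_j(\sL_{E/X}|_\alpha)=\pi_j(\sL_{E_D/k'}|_\alpha)$.
Let $\tilde v$ be the image of a lift in $\pi_j(\mathrm{L}_{C/k'}\otimes_Ck')$.
On cotangent complexes at the augmentation, the map
\[
  C\to k'\otimes_DC\simeq\Sym_{k'}(W\otimes_kk')
\]
sends $\tilde v$ to $v$.
Choose a projection $W\otimes_kk'\to k'[j]$ which does not kill $v$.
The resulting map $C\to\Sym_{k'}(k'[j])$ contradicts Lemma~\ref{lem:0}.
This proves the claim.

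By Lemma~\ref{lem:det}, the sequence $b_0,b_2,b_4,\ldots$ decreases strictly until it reaches zero.
So $b_j=0$ for some $j$, which completes the proof.


\end{document}
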